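\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ux}{(\underline{X},\underline{\ast})}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title[The cohomology of weighted polyhedral products]{A short calculation of the cohomology of weighted polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short cellular proof of the theorem of So, Stanley and Theriault on realizing weighted sphere product algebras. We also give a direct proof of their general calculation for weighted polyhedral products of suspensions, valid over any commutative ring.
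\end{abstract}

\maketitle

\section{Introduction}

Steenrod's problem~\cite{S} is to decide when a graded commutative algebra is the cohomology ring of a space. The polynomial case was settled by work of many authors, ending with Notbohm~\cite{N} and Andersen--Grodal~\cite{AG}. Once relations are allowed, polyhedral products become a source of realizations. Davis--Januszkiewicz~\cite{DJ} obtained Stanley--Reisner rings with generators of degree~$2$ in this way, and So--Stanley~\cite{SS} obtained monomial ideal rings modulo torsion. So, Stanley and Theriault~\cite{SST} introduced weighted polyhedral products in order to realize rescaled versions of the cohomology ring of a product of spheres. The purpose of this paper is to give a much shorter proof of their result.
\smallskip

\noindent
{\bf Weighted sphere product algebras.}
Let $[m]=\{1,\ldots,m\}$. A \emph{power sequence} $c$ consists of positive integers $c_i^\sigma$, for $i\in[m]$ and $\sigma\subseteq[m]$, such that $c_i^\sigma=1$ if $i\notin\sigma$ and $c_i^\tau\mid c_i^\sigma$ if $\tau\subseteq\sigma$. Put
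\[
\fc_\sigma=\prod_{i\in\sigma}c_i^\sigma .
\]
Suppose that $c_i^{\{i\}}=1$ for all $i$. The family $\fc=\{\fc_\sigma\}$ is then the one denoted by $\Phi(c)$ in~\cite{SST}. Fix a subring $R\subseteq\Q$ and degrees $d_1,\ldots,d_m\geq1$. The \emph{weighted sphere product algebra} $A(\fc)$ is the graded commutative $R$-algebra with a module basis $\{a_\sigma\mid\sigma\subseteq[m]\}$, where $a_\emptyset=1$ and $a_\sigma$ has degree $d_\sigma=\sum_{i\in\sigma}d_i$, in which
\begin{equation}\label{relations}
a_{\{i\}}^2=0,\qquad \prod_{i\in\sigma}a_{\{i\}}=\fc_\sigma a_\sigma .
\end{equation}
Products over $\sigma$ are always taken in increasing order. These equations determine all products because the underlying module is torsion-free. The main theorem of~\cite{SST}, Theorem~1.1 there, identifies $A(\fc)$ with the cohomology of the weighted polyhedral product over the full simplex $\Delta^{m-1}$.

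\begin{theorem}\label{main}
Let $\fc=\Phi(c)$ and let $X_i=S^{d_i}$ for $1\leq i\leq m$. There is an isomorphism of graded $R$-algebras
\[
H^*(\ux^{\Delta^{m-1},c};R)\cong A(\fc).
\]
\end{theorem}

The proof, in Section~\ref{sec:spheres}, uses one map. The weighted polyhedral product has a cell for each $\sigma\subseteq[m]$, and it maps to $\prod_i S^{d_i}$ with degree $\fc_\sigma$ on that cell. This forces its cellular differential to vanish, and the relations~\eqref{relations} are then pulled back from the product of spheres.
\smallskip

\noindent
{\bf Weighted polyhedral products of suspensions.}
In~\cite{SST}, Theorem~\ref{main} is deduced from a calculation for arbitrary simplicial complexes and suspensions \cite[Theorem~7.12]{SST}. We prove this as well, in Section~\ref{sec:cohomology}, and remove its hypothesis that $R\subseteq\Q$. The algebra $\Lambda(\underline Y,c)$ and the ideal $I_K$ are given in Definition~\ref{lambda}.

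\begin{theorem}\label{general}
Let $R$ be a commutative ring, let $K$ be a simplicial complex on $[m]$ and let $c$ be any power sequence. Suppose that each $X_i$ is a suspension, with the resulting power maps, and that $Y_i=\rH^*(X_i;R)$ is free of finite type. There is an isomorphism of graded $R$-algebras
\[
H^*(\ux^{K,c};R)\cong\Lambda(\underline Y,c)/I_K .
\]
\end{theorem}

\noindent
{\bf Relation to earlier work.}
The argument in~\cite{SST} first constructs projections onto full subcomplexes by induction. It combines them with the stable splitting of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG1} to find the additive structure. It then shows that a map from the ordinary polyhedral product is injective in cohomology, and finishes with the cup product theorem of~\cite{BBCG2}. Our proofs use no result from these three papers. They need only cellular cohomology, the exact sequence of a cofibration and the K\"unneth theorem.

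Several ingredients do have precedents. We use the description of the space as a quotient from \cite[Definition~2.18]{SST}, where it is attributed to a referee; Stanton--Vylegzhanin~\cite{SV} also take it as their definition. The map $\pi$ of Section~\ref{sec:spheres} is an instance of the maps in \cite[Proposition~2.21]{SST}, which play no part in the cohomology calculation there. Finding cup products by comparison with an unweighted space goes back at least to Kawasaki's work on weighted projective spaces~\cite{K}. The maps $q_\sigma$ of Section~\ref{sec:cohomology} are closed formulas for composites considered in \cite[Section~6]{SST}, where faces are also added one at a time, and~\eqref{diagonal} is a weighted form of the partial diagonals of~\cite{BBCG2}. The simplification comes from using $\pi$, and these formulas, to calculate directly in the weighted space.

\section{The construction}\label{sec:construction}

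In this section we recall the spaces and show how they are built one face at a time. All spaces are compactly generated. Each $X_i=S^1\wedge Z_i$ is a reduced suspension and, as in~\cite{SST}, is obtained from its basepoint by attaching cells. In particular, it is well-pointed and has the pointed homotopy type of a CW-complex. For $a\geq1$ the \emph{power map} $\rho_a\colon X_i\to X_i$ is $\rho_a(t\wedge z)=t^a\wedge z$, where $S^1\subset\mathbb{C}$. Note that $\rho_1$ is the identity and $\rho_a\circ\rho_b=\rho_{ab}$.

For $\sigma\subseteq[m]$ let
\[
X^\sigma=\Big\{x\in\prod_{i=1}^m X_i \;\Big|\; x_i=\ast\text{ for }i\notin\sigma\Big\}.
\]
If $\sigma\neq\emptyset$, let $X^{\partial\sigma}=\bigcup_{\tau\subsetneq\sigma}X^\tau$. The inclusion $X^{\partial\sigma}\to X^\sigma$ is a closed cofibration by the product theorem for cofibrations \cite[Chapter~6]{M}, and its cofibre is $X^{\wedge\sigma}=\bigwedge_{i\in\sigma}X_i$.

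For $\tau\subseteq\sigma$ let $\uc^{\sigma/\tau}$ be the self-map of $\prod_i X_i$ that applies $\rho_{c_i^\sigma/c_i^\tau}$ in coordinate~$i$. These maps preserve every subspace $X^\nu$ and satisfy
\begin{equation}\label{compose}
\uc^{\tau/\mu}\circ\uc^{\sigma/\tau}=\uc^{\sigma/\mu}\qquad\text{for }\mu\subseteq\tau\subseteq\sigma .
\end{equation}

\begin{definition}
Let $K$ be a simplicial complex on $[m]$, with the empty set counted as a face. The \emph{weighted polyhedral product} $W_K=\ux^{K,c}$ is the quotient of $\coprod_{\sigma\in K}X^\sigma$ by the relations
\begin{equation}\label{glue}
[\sigma,x]=[\tau,\uc^{\sigma/\tau}(x)]\qquad\text{for }\tau\subseteq\sigma\in K\text{ and }x\in X^\tau .
\end{equation}
Here $[\sigma,x]$ is the class of the point $x$ in the summand $X^\sigma$.
\end{definition}

\begin{lemma}\label{pushout}
Let $\sigma\neq\emptyset$ be a maximal face of $K$ and let $L=K\setminus\{\sigma\}$. There is a pushout
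\[
\xymatrix{
X^{\partial\sigma}\ar[r]\ar[d]_-{\varphi} & X^\sigma\ar[d]^-{x\mapsto[\sigma,x]}\\
W_L\ar[r] & W_K
}
\]
where $\varphi(x)=[\tau,\uc^{\sigma/\tau}(x)]$ for $x\in X^\tau$ and $\tau\subsetneq\sigma$.
\end{lemma}

\begin{proof}
If $x\in X^\tau\cap X^{\tau'}=X^\mu$, where $\mu=\tau\cap\tau'$, then by~\eqref{compose} and~\eqref{glue} both formulas for $\varphi(x)$ give $[\mu,\uc^{\sigma/\mu}(x)]$. So $\varphi$ is well-defined and continuous. Since $\sigma$ is maximal, the nontrivial relations for $W_K$ are those for $W_L$ together with $[\sigma,x]=\varphi(x)$ for $x\in X^{\partial\sigma}$. This is the stated pushout.
\end{proof}

\begin{remark}
The space $W_K$ is also the one defined recursively in \cite[Definitions~2.14 and~2.17]{SST}. That recursion starts from a point, uses the pushout above when $K$ is a simplex, and takes the colimit over the faces for any other complex. Our spaces obey the same recursion: $W_K$ is the colimit of the spaces for its faces because each relation~\eqref{glue} takes place within a single face.
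\end{remark}

\section{Realizing weighted sphere product algebras}\label{sec:spheres}

In this section $X_i=S^{d_i}$, so $\rho_a$ has degree $a$. Write $W=W_{\Delta^{m-1}}$ and $T=\prod_{i=1}^m S^{d_i}$. The product cell structure on $T$ has zero cellular differential and one cell $t_\sigma$ of dimension $d_\sigma$ for each $\sigma\subseteq[m]$, namely the top cell of $X^\sigma$. By the K\"unneth theorem, the cells can be oriented so that the dual basis $\{b_\sigma\}$ of $H^*(T;R)$ satisfies
\begin{equation}\label{sphereproduct}
b_{\{i\}}^2=0,\qquad \prod_{i\in\sigma}b_{\{i\}}=b_\sigma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Add the faces in order of increasing size. By Lemma~\ref{pushout}, each face $\sigma$ contributes one cell $e_\sigma$ to $W$, a copy of $t_\sigma$. It is attached to cells $e_\tau$ with $\tau\subsetneq\sigma$, and these have smaller dimension. So $W$ is a CW-complex. Define
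\[
\pi\colon W\longrightarrow T,\qquad \pi[\sigma,x]=\uc^{\sigma/\emptyset}(x).
\]
This respects~\eqref{glue} by~\eqref{compose}. On the summand $X^\sigma$ it is the self-map $\prod_{i\in\sigma}\rho_{c_i^\sigma}$ of the pair $(X^\sigma,X^{\partial\sigma})$, which has degree $\prod_{i\in\sigma}c_i^\sigma=\fc_\sigma$ on the top cell. Hence $\pi$ is cellular, and on integral cellular chains
\[
\pi_\#(e_\sigma)=\fc_\sigma t_\sigma .
\]
Thus $\pi_\#$ is an injective chain map into a complex with zero differential, so the cellular differential of $W$ is zero. Therefore $H^*(W;R)$ is free on the classes $a_\sigma$ dual to the cells $e_\sigma$, and
\[
\pi^*(b_\sigma)=\fc_\sigma a_\sigma .
\]
As $\fc_{\{i\}}=1$, we have $\pi^*(b_{\{i\}})=a_{\{i\}}$. Applying the ring homomorphism $\pi^*$ to~\eqref{sphereproduct} now gives exactly the relations~\eqref{relations}. Hence $H^*(W;R)\cong A(\fc)$.
\end{proof}

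\section{Cohomology in the general case}\label{sec:cohomology}

In this section we prove Theorem~\ref{general}. The $X_i$ are suspensions as in Section~\ref{sec:construction}, the power sequence $c$ is arbitrary, and cohomology has coefficients in any commutative ring $R$. The cells used above are replaced by explicit maps to smash products.

For $\emptyset\neq\sigma\subseteq[m]$ define $q_\sigma\colon W_K\to X^{\wedge\sigma}$ by
\begin{equation}\label{q}
q_\sigma[\nu,x]=
\begin{cases}
\bigwedge_{i\in\sigma}\rho_{c_i^\nu/c_i^\sigma}(x_i) & \text{if }\sigma\subseteq\nu,\\
\ast & \text{otherwise.}
\end{cases}
\end{equation}
To see that this is well-defined, let $\mu\subseteq\nu\in K$ and $x\in X^\mu$, and compare the values on $[\nu,x]$ and $[\mu,\uc^{\nu/\mu}(x)]$. If $\sigma\subseteq\mu$ they agree by~\eqref{compose}. If not, then $x_i=\ast$ for some $i\in\sigma$ and both values are the basepoint. Observe that $q_\sigma$ is constant if $\sigma\notin K$, and that it is compatible with passing to subcomplexes of $K$.

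\begin{lemma}\label{additive}
The maps $q_\sigma^*$ define an isomorphism
\[
\bigoplus_{\emptyset\neq\sigma\in K}\rH^*(X^{\wedge\sigma})\longrightarrow\rH^*(W_K).
\]
\end{lemma}

\begin{proof}
We induct on the number of faces. If $K=\{\emptyset\}$ then both sides are zero. Otherwise let $\sigma$ be a maximal face and let $L=K\setminus\{\sigma\}$. By Lemma~\ref{pushout}, $\imath\colon W_L\to W_K$ is a cofibration with cofibre $X^{\wedge\sigma}$, and by~\eqref{q} the quotient map is~$q_\sigma$. So there is a long exact sequence
\[
\cdots\longrightarrow\rH^n(X^{\wedge\sigma})\xrightarrow{\ q_\sigma^*\ }\rH^n(W_K)\xrightarrow{\ \imath^*\ }\rH^n(W_L)\longrightarrow\cdots .
\]
By induction, the composite
\[
\bigoplus_{\emptyset\neq\tau\in L}\rH^*(X^{\wedge\tau})\xrightarrow{\ \sum q_\tau^*\ }\rH^*(W_K)\xrightarrow{\ \imath^*\ }\rH^*(W_L)
\]
is an isomorphism. Thus $\imath^*$ is surjective, the long exact sequence breaks into short exact sequences, and $\sum q_\tau^*$ splits them.
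\end{proof}

Given $u\in\rH^*(X^{\wedge\sigma})$ and $v\in\rH^*(X^{\wedge\tau})$, let $u\wedge v\in\rH^*(X^{\wedge\sigma}\wedge X^{\wedge\tau})$ be their external product. When $\sigma$ and $\tau$ are disjoint, we regard it as a class on $X^{\wedge(\sigma\cup\tau)}$ by permuting the factors.

\begin{proposition}\label{product}
For nonempty $\sigma,\tau\subseteq[m]$ and $u,v$ as above,
\[
q_\sigma^*(u)\cup q_\tau^*(v)=
\begin{cases}
\dfrac{\fc_{\sigma\cup\tau}}{\fc_\sigma\fc_\tau}\;q_{\sigma\cup\tau}^*(u\wedge v) & \text{if }\sigma\cap\tau=\emptyset,\\[2mm]
0 & \text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $\omega=\sigma\cup\tau$. Let $\delta\colon W_K\to W_K\wedge W_K$ be the reduced diagonal, and let $D\colon X^{\wedge\omega}\to X^{\wedge\sigma}\wedge X^{\wedge\tau}$ send $\bigwedge_{i\in\omega}x_i$ to $(\bigwedge_{i\in\sigma}x_i)\wedge(\bigwedge_{i\in\tau}x_i)$. Let $\lambda_\sigma$ be the self-map $\bigwedge_{i\in\sigma}\rho_{c_i^\omega/c_i^\sigma}$ of $X^{\wedge\sigma}$, and define $\lambda_\tau$ in the same way. Then
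\begin{equation}\label{diagonal}
(q_\sigma\wedge q_\tau)\circ\delta=(\lambda_\sigma\wedge\lambda_\tau)\circ D\circ q_\omega .
\end{equation}
Indeed, both sides send $[\nu,x]$ to the basepoint if $\omega\not\subseteq\nu$. If $\omega\subseteq\nu$ they agree coordinate by coordinate, since $\rho_{c_i^\omega/c_i^\sigma}\circ\rho_{c_i^\nu/c_i^\omega}=\rho_{c_i^\nu/c_i^\sigma}$, and likewise for $\tau$. The left side of~\eqref{diagonal} pulls $u\wedge v$ back to $q_\sigma^*(u)\cup q_\tau^*(v)$, so it remains to evaluate the right side.

Suppose that $i\in\sigma\cap\tau$. On the circle coordinate of $X_i$ the map $D$ is the reduced diagonal $S^1\to S^1\wedge S^1$, which is null homotopic. Hence $D$ is null homotopic and the product is zero.

Suppose that $\sigma\cap\tau=\emptyset$, so $D$ is the permutation of factors. Applying $\rho_a$ to one factor $X_i$ of a smash product gives the $a$-fold sum of the identity map with respect to the circle coordinate of $X_i$. It therefore multiplies reduced cohomology by $a$. So $(\lambda_\sigma\wedge\lambda_\tau)^*$ is multiplication by the integer
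\[
\prod_{i\in\sigma}\frac{c_i^\omega}{c_i^\sigma}\,\prod_{i\in\tau}\frac{c_i^\omega}{c_i^\tau}=\frac{\fc_\omega}{\fc_\sigma\fc_\tau}.\qedhere
\]
\end{proof}

Lemma~\ref{additive} and Proposition~\ref{product} describe the ring $H^*(W_K)$ with no hypothesis on $H^*(X_i)$. Freeness is needed only to express the answer in terms of tensor products.

\begin{definition}\label{lambda}
Let $Y_1,\ldots,Y_m$ be positively graded free $R$-modules. Write $Y_\sigma=\bigotimes_{i\in\sigma}Y_i$, with $Y_\emptyset=R$. The \emph{weighted algebra} $\Lambda(\underline Y,c)$ is the module $\bigoplus_{\sigma\subseteq[m]}Y_\sigma$ with the following product. For $u\in Y_\sigma$ and $v\in Y_\tau$, set $uv=0$ if $\sigma$ and $\tau$ meet, and otherwise set
\[
uv=\frac{\fc_{\sigma\cup\tau}}{\fc_\sigma\fc_\tau}\;u\otimes v\in Y_{\sigma\cup\tau},
\]
where the tensor factors are put in order using the Koszul sign rule. Let $I_K$ be the ideal $\bigoplus_{\sigma\notin K}Y_\sigma$.
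\end{definition}

In this algebra $Y_iY_i=0$, and for elements $y_i\in Y_i$ the coefficients telescope to give
\[
\prod_{i\in\sigma}y_i=\Big(\prod_{i\in\sigma}\frac{c_i^\sigma}{c_i^{\{i\}}}\Big)\bigotimes_{i\in\sigma}y_i .
\]
These are the equations by which $\Lambda(\underline Y,c)$ is specified in \cite[Definition~7.9]{SST}, so the two definitions agree when $R\subseteq\Q$.

\begin{proof}[Proof of Theorem~\ref{general}]
The K\"unneth theorem \cite[Section~3.2]{H} states that the external product $\rH^*(A)\otimes_R\rH^*(B)\to\rH^*(A\wedge B)$ is an isomorphism for pointed CW-complexes $A$ and $B$, provided that $\rH^*(B)$ is free of finite type. It identifies $Y_\sigma$ with $\rH^*(X^{\wedge\sigma})$ for $\sigma\neq\emptyset$, and under this identification $u\otimes v$ corresponds to $u\wedge v$. Define
\[
\Lambda(\underline Y,c)\longrightarrow H^*(W_K)
\]
to be the unit map on $Y_\emptyset$ and $q_\sigma^*$ on each other summand $Y_\sigma$. It is an algebra map by Proposition~\ref{product}. It vanishes on $I_K$ because $q_\sigma$ is constant for $\sigma\notin K$. By Lemma~\ref{additive}, the induced map on $\Lambda(\underline Y,c)/I_K$ is an isomorphism.
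\end{proof}

\end{document}
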